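\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmq}{Remark}[section]
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A short proof of improved Wasserstein rates\\ in the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Fathi's $W_2$ bound in the multidimensional CLT, for random vectors that satisfy a Poincar\'e inequality and have vanishing third moments. Higher-order Stein kernels are replaced by an exchange of two summands. This also removes the logarithm from the bound, and gives the rate $\sqrt d\,n^{-k/2}$ when $k+1$ moments are Gaussian.
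\end{abstract}

\section{Introduction}

Stein's method \cite{Ste72} compares a probability measure $\nu$ on $\R^d$ with the standard Gaussian measure $\gamma$ through the error it makes in the Gaussian integration by parts formula. For a scalar function $u$, this error is the vector
$$L_\nu(u):=\int \big(x\,u(x)-\nabla u(x)\big)\,d\nu(x).$$
The usual approach represents $L_\nu$ by a Stein kernel. In this note we estimate it directly, when $\nu$ is the law $\mu_n$ of
$$U_n:=\frac{X_1+\dots+X_n}{\sqrt n}$$
and the $X_i$ are iid with law $\mu$. We assume throughout that $\mu$ is centered, has identity covariance, and satisfies a Poincar\'e inequality with constant $C_P$, that is,
$$\Var_\mu(u)\le C_P\int|\nabla u|^2d\mu$$
for all locally Lipschitz $u$. Linear functions show that $C_P\ge1$.

When the mixed third moments of $\mu$ vanish, Fathi \cite[Corollary 4.4]{Fat21} obtained the estimate
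\begin{equation}\label{fathi}
W_2(\mu_n,\gamma)\le\frac{\sqrt{dC_P(C_P-1)}}{n}\Big(1+\frac12\log n+\frac12\log C_P\Big)
\end{equation}
for $n\ge\sqrt{dC_P(C_P-1)}$. His proof constructs second-order Stein kernels by a variational argument and transfers them to sums. It then derives from them a new bound on the Fisher information along the Ornstein--Uhlenbeck flow, and interpolates between that bound and the first-order one. We shall prove the following statement without any of these steps.

\begin{thm}\label{main}
If the mixed third moments of $\mu$ vanish, then for every $n\ge1$
$$W_2(\mu_n,\gamma)\le 2\sqrt{\frac{dC_P(C_P-1)}{n(n+3)}}.$$
\end{thm}

This implies \eqref{fathi} for all $n$ (Corollary \ref{cor}). When the fourth moments are also Gaussian, \cite{Fat21} states a second bound,
\begin{equation}\label{fathi2}
W_2(\mu_n,\gamma)\le\frac{2\sqrt{dC_P(C_P-1)}}{(k-1)n},
\end{equation}
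in which $k$ is left unspecified. The proof there invokes kernels of order $k=2$, and for this value \eqref{fathi2} follows from Theorem \ref{main} with no condition on fourth moments. The moment assumption could also suggest $k=3$, so we prove that version too, in Proposition \ref{four}.

The idea is as follows. A function of $X_1+X_2$ is symmetric in its two variables. We subtract from it a linear approximation in $X_2$, which is not symmetric. The Poincar\'e inequality bounds the remainder, and hence the asymmetry, and the asymmetry controls $L_\mu$. The resulting upper bound involves only an interaction between two summands. Since there are $\binom n2$ orthogonal interactions of this kind, we obtain the rate $1/n$.

Section 2 contains two estimates on $L_\mu$, Section 3 recalls how such estimates control $W_2$, and Section 4 proves Theorem \ref{main}. Section 5 is a complement on further moment constraints, which that proof does not use.

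\section{Properties of the Stein error}

A \emph{test function} is a smooth function which, together with each of its derivatives, grows at most polynomially. The Poincar\'e inequality implies that $\mu$ has moments of all orders \cite[Section 4.4]{BGL14}, so we may freely differentiate under expectations. We write $|\cdot|$ for Euclidean norms of vectors and tensors, $\|\xi\|^2=\E|\xi|^2$ and $\Var(\xi)=\|\xi-\E\xi\|^2$. The variables $X,Y$ are independent with law $\mu$. All our bounds are continuous in $C_P$, so we may assume that $C_P>1$.

Since $L_\gamma=0$, the error $L_\mu$ vanishes on polynomials of degree at most $k$ whenever $\mu$ and $\gamma$ have the same moments up to order $k+1$.

\subsection{One summand}

The first estimate is a dual form of the discrepancy bound of Courtade, Fathi and Pananjady \cite{CFP19}.

\begin{lem}\label{one}
For every test function $u$, we have $|L_\mu(u)|^2\le(C_P-1)\Var(\nabla u(X))$.
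\end{lem}

\begin{proof}
Set $\ell=L_\mu(u)/(C_P-1)$ and $v(x)=u(x)+(\ell-\E\nabla u(X))\cdot x$, so that $\E[Xv(X)]=C_P\ell$. The coordinates of $X$ are centered and orthonormal, so the Bessel and Poincar\'e inequalities give
$$C_P^2|\ell|^2\le\Var(v(X))\le C_P\big(\Var(\nabla u(X))+|\ell|^2\big).$$
Hence $(C_P-1)|\ell|^2\le\Var(\nabla u(X))$, which is the claim.
\end{proof}

\subsection{Two summands}

Given a test function $g$, let $h(x)=\E g(x+Y)$ and
\begin{align*}
p(x)&=\nabla h(x)-\E\nabla h(X),\\
w(x,y)&=\nabla g(x+y)-\nabla h(x)-\nabla h(y)+\E\nabla h(X).
\end{align*}
Then $p$ is centered, and $w$ is centered in each variable. Lemma \ref{one} bounds $L_\mu(h)$ in terms of $p$. The key point is that we can also bound it in terms of $w$.

\begin{lem}\label{two}
If the mixed third moments of $\mu$ vanish, then
$$|L_\mu(h)|^2\le2C_P(C_P-1)\|w(X,Y)\|^2.$$
\end{lem}

\begin{proof}
Consider
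$$F(x,y)=g(x+y)-h(x)-h(y)+\E h(X)-p(x)\cdot y.$$
It is centered in $y$ and $\nabla_yF=w$, so the Poincar\'e inequality in $y$ gives $\|F(X,Y)\|^2\le C_P\|w(X,Y)\|^2$. Only the last term of $F$ is not symmetric. Therefore
\begin{equation}\label{swap}
\|p(Y)\cdot X-p(X)\cdot Y\|^2=\|F(X,Y)-F(Y,X)\|^2\le4C_P\|w(X,Y)\|^2.
\end{equation}
Let $A$ be the symmetric part of the matrix $\E[p(X)X^T]$, and let $r(x)=p(x)-Ax$, so that $M=\E[r(X)X^T]$ is antisymmetric. Replacing $p$ by $r$ does not change the left-hand side of \eqref{swap}, which thus equals
$$2\|r(X)\|^2-2\Tr(M^2)=2\|r(X)\|^2+2|M|^2.$$
It follows that $\|r(X)\|^2\le2C_P\|w(X,Y)\|^2$. Finally, $L_\mu$ vanishes on $q(x)=\frac12x\cdot Ax$, and Lemma \ref{one} applied to $h-q$ gives $|L_\mu(h)|^2\le(C_P-1)\|r(X)\|^2$.
\end{proof}

\section{A transport inequality}

The next statement is a dual form of the bound of Ledoux, Nourdin and Peccati \cite{LNP15} on $W_2$ by the Stein discrepancy. For completeness we include the argument, which goes back to \cite{OV00,LNP15}. It uses one standard fact \cite[Theorem 8.3.1]{AGS08}: if a weakly continuous curve $(\nu_\theta)$ of probability measures with finite second moments solves $\partial_\theta\nu_\theta+\operatorname{div}(v_\theta\nu_\theta)=0$, then its $W_2$-length is at most $\int\|v_\theta\|_{L^2(\nu_\theta)}d\theta$.

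\begin{prop}\label{transport}
Let $U$ have law $\nu$, with finite moments of all orders. If $|L_\nu(\varphi)|\le\varepsilon\|\nabla\varphi(U)\|$ for all test functions $\varphi$, then $W_2(\nu,\gamma)\le\varepsilon\sqrt d$.
\end{prop}

\begin{proof}
Let $G\sim\gamma$ be independent of $U$. For $\theta\in(0,\pi/2)$, write $c=\cos\theta$, $s=\sin\theta$, $Z=cU+sG$ and $V=\partial_\theta Z=cG-sU$. The laws of $Z$ join $\nu$ to $\gamma$, and solve the continuity equation with $v_\theta(Z)=\E[V\mid Z]$.

For $f\in C_c^\infty(\R^d)$, let $\varphi(u)=\E f(cu+sG)$. Gaussian integration by parts gives
$$\nabla\varphi(u)=\frac cs\,\E[Gf(cu+sG)],\qquad\text{hence}\qquad \E[Vf(Z)]=-sL_\nu(\varphi).$$
By Bessel's inequality $s\|\nabla\varphi(U)\|\le c\|f(Z)\|$, and so
$$\rho(\theta):=\sup_{\|f(Z)\|\le1}s|L_\nu(\varphi)|\le\varepsilon\cos\theta.$$
By duality, each coordinate of $\E[V\mid Z]$ has $L^2$ norm at most $\rho(\theta)$. Therefore
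\begin{equation}\label{length}
W_2(\nu,\gamma)\le\sqrt d\int_0^{\pi/2}\rho(\theta)\,d\theta\le\varepsilon\sqrt d.\qedhere
\end{equation}
\end{proof}

\section{Rates of convergence in the CLT}

Without conditions on third moments, $W_2(\mu_n,\gamma)$ is generally of order $n^{-1/2}$. This rate holds under a finite fourth moment \cite{Bon20}, and the bound $\sqrt{d(C_P-1)/n}$ is proved in \cite{CFP19}. Faster rates under moment constraints and Cram\'er's condition are due to Bobkov \cite{Bob18} in dimension one, and to Davie and Zhang in fixed dimension (see the survey in \cite{CMU26}). We know of no other proof of \eqref{fathi} than the one in \cite{Fat21}.

The method closest to ours is that of Johnson and Barron \cite{JB04}, who used a Poincar\'e inequality to show that a nearly additive function of $X+Y$ is nearly linear. Johnson \cite{Joh20} combined this with the Hoeffding decomposition \cite{Hoe48}, as we do below, and \cite{DWX26} gives a multidimensional version. Their projection inequalities involve the Fisher information of $\mu$, which may be infinite here. In Lemma \ref{two}, the exchange of variables takes its place.

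\begin{proof}[Proof of Theorem \ref{main}]
Let $\varphi$ be a test function, and set $S=X_1+\dots+X_n$,
$$\phi(z)=\varphi(z/\sqrt n),\qquad h(x)=\E\phi(x+X_2+\dots+X_n).$$
Since the summands are exchangeable,
\begin{equation}\label{scale}
L_{\mu_n}(\varphi)=\sqrt n\,L_\mu(h),\qquad\|\nabla\varphi(U_n)\|=\sqrt n\,\|\nabla\phi(S)\|.
\end{equation}
For $n\ge2$, let $p$ and $w$ be associated with $g(z)=\E\phi(z+X_3+\dots+X_n)$ as in Section 2.2. For $n=1$, only $p$ is needed. The random vectors $p(X_i)$ and $w(X_i,X_j)$, $i<j$, are pairwise orthogonal, because they are centered in each variable. The inner product of each of them with $\nabla\phi(S)$ is its own squared norm. Bessel's inequality and Lemmas \ref{one} and \ref{two} thus give
\begin{align*}
\|\nabla\phi(S)\|^2&\ge n\|p(X)\|^2+\binom n2\|w(X,Y)\|^2\\
&\ge\Big(n+\frac{n(n-1)}{4C_P}\Big)\frac{|L_\mu(h)|^2}{C_P-1}\ \ge\ \frac{n(n+3)}{4C_P(C_P-1)}|L_\mu(h)|^2.
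\end{align*}
By \eqref{scale}, Proposition \ref{transport} applies to $\mu_n$ with $\varepsilon^2=\frac{4C_P(C_P-1)}{n(n+3)}$.
\end{proof}

\begin{cor}\label{cor}
If the mixed third moments of $\mu$ vanish, then \eqref{fathi} holds for every $n\ge1$, and so does \eqref{fathi2} with $k=2$.
\end{cor}

\begin{proof}
The second claim is immediate. For the first, it suffices to check that $2\sqrt{n/(n+3)}\le1+\frac12\log n$. The two sides agree at $n=1$, and for real $n\geq1$ the derivative of the left-hand side with respect to $\log n$ is $3\sqrt n\,(n+3)^{-3/2}\le\sqrt3/4<1/2$.
\end{proof}

\begin{rmq}
The order $\sqrt d/n$ is optimal. In dimension one, $\E U_n^4-3=(\E X^4-3)/n$, and the sixth moments of $U_n$ are bounded. If $\E X^4\ne3$, the Cauchy--Schwarz inequality then shows that $nW_2(\mu_n,\gamma)$ is bounded below. For product measures, $W_2^2$ is additive and $C_P$ does not depend on $d$.
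\end{rmq}

\section{Further moment constraints}

\subsection{Higher-order rates}

With more Gaussian moments, we can exchange more summands. We keep the notation $\varphi,\phi,h,S$ of Section 4. For a test function $\psi$, let $H_j\psi(x_1,\dots,x_j)$ be obtained from $\psi(x_1+\dots+x_n)$ by integrating out $x_{j+1},\dots,x_n$ and centering in each remaining variable. These are the symmetric kernels of the Hoeffding decomposition, which gives
\begin{equation}\label{hoeff}
\|\psi(S)\|^2=\sum_{j=0}^n\binom nj\|H_j\psi\|^2,
\end{equation}
with norms taken in $L^2(\mu^{\otimes j})$. For example, $p=H_1\nabla\phi$ and $w=H_2\nabla\phi$.

\begin{lem}\label{many}
For $2\le j\le n$, there is a polynomial $q$ of degree at most $j$ such that
$$\|H_{j-1}\nabla(\phi-q)\|^2\le(jC_P-1)\|H_j\nabla\phi\|^2.$$
\end{lem}

\begin{proof}
Let $\Phi=H_{j-1}\nabla\phi(x_1,\dots,x_{j-1})\cdot x_j$, so that $\|\Phi\|=\|H_{j-1}\nabla\phi\|$. In $L^2(\mu^{\otimes j})$, let $\Psi$ be the orthogonal projection of $\Phi$ on symmetric functions, and let $P_i$ be the orthogonal projection on functions that are linear in $x_i$.

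Subtracting from $\phi$ a polynomial $q$ of degree at most $j$ leaves $H_j\nabla\phi$ unchanged. It subtracts from $\Phi$ the form $D^jq[x_1,\dots,x_j]$, which can be any symmetric multilinear form. We may therefore assume that $P_1\cdots P_j\Psi=0$. As the $P_i$ commute, this gives $\sum_i\|P_i\Psi\|^2\le(j-1)\|\Psi\|^2$, and the terms of this sum are equal by symmetry. Hence
$$\|\Psi\|^2=\langle\Psi,\Phi\rangle=\langle P_j\Psi,\Phi\rangle\le\sqrt{1-1/j}\,\|\Psi\|\|\Phi\|,$$
and the squared distance from $\Phi$ to the symmetric functions is at least $\|\Phi\|^2/j$.

For $\eta>0$, the function $F=H_j\phi-(1+\eta)\Phi$ is centered in $x_j$. Its gradient in that variable is $H_j\nabla\phi-\eta H_{j-1}\nabla\phi$, in which the two terms are orthogonal. Since $H_j\phi$ is symmetric, the Poincar\'e inequality yields
$$\frac{(1+\eta)^2}{j}\|\Phi\|^2\le\|F\|^2\le C_P\big(\|H_j\nabla\phi\|^2+\eta^2\|\Phi\|^2\big).$$
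We conclude by taking $\eta=1/(jC_P-1)$.
\end{proof}

\begin{thm}\label{higher}
If $\mu$ and $\gamma$ have the same mixed moments up to order $k+1$, then
$$W_2(\mu_n,\gamma)^2\le\frac{d(C_P-1)}{N_k},\qquad\text{where}\quad N_k:=\sum_{j=1}^k\binom nj\prod_{i=2}^j\frac1{iC_P-1}.$$
\end{thm}

This is a rate $\sqrt d\,n^{-k/2}$, whereas the $W_2$ bounds of \cite{Fat21} do not go beyond $1/n$.

\begin{proof}
For $j\le\min(k,n)$ and every $\phi$, we have
$$|L_\mu(h)|^2\le(C_P-1)\prod_{i=2}^j(iC_P-1)\,\|H_j\nabla\phi\|^2.$$
Indeed, the case $j=1$ is Lemma \ref{one}. The induction step is Lemma \ref{many}, since subtracting from $\phi$ a polynomial of degree at most $k$ does not change $L_\mu(h)$. Combining this with \eqref{hoeff} and \eqref{scale}, we get
\begin{equation}\label{general}
N_k\,|L_{\mu_n}(\varphi)|^2\le(C_P-1)\|\nabla\varphi(U_n)\|^2,
\end{equation}
and Proposition \ref{transport} applies.
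\end{proof}

\subsection{The constant for four matching moments}

For large $n$, Theorem \ref{higher} is much stronger than \eqref{fathi2} with $k=3$. To reach that constant for every $n$, we also use the higher derivatives of $\varphi$, through a dual form of the Fisher information estimates of \cite{Fat21}.

\begin{prop}\label{four}
If $\mu$ and $\gamma$ have the same mixed moments up to order four, then $W_2(\mu_n,\gamma)\le\sqrt{dC_P(C_P-1)}/n$ for every $n\ge1$.
\end{prop}

\begin{proof}
Set $m=n/C_P$, $a=\frac12+\frac1{3m}$ and $\Lambda=\frac{n^2}{C_P(C_P-1)}|L_{\mu_n}(\varphi)|^2$. We claim that
\begin{equation}\label{three}
\|\nabla\varphi(U_n)\|^2\ge a\Lambda,\qquad\|D^2\varphi(U_n)\|^2\ge\Lambda,\qquad\|D^3\varphi(U_n)\|^2\ge m\Lambda.
\end{equation}

For the first bound, write $N_3/n=1+\alpha/2+\alpha\beta/6$, where $\alpha=\frac{n-1}{2C_P-1}$ and $\beta=\frac{n-2}{3C_P-1}$, and note that $\alpha\beta\ge0$. For fixed $m$, both $\alpha$ and $\beta$ are monotone in $C_P\in[1,\infty)$, so $\alpha\ge\min(m-1,\frac m2)$ and $\beta\ge\min(\frac m2-1,\frac m3)$. On the ranges $m\le2$, $2\le m\le6$ and $m\ge6$, the difference $N_3/n-ma$ is therefore at least
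$$\frac16,\qquad\frac{(m-4)^2}{24},\qquad\frac{m^2-9m+24}{36}$$
respectively. These are nonnegative, so $N_3\ge an^2/C_P$, and \eqref{general} gives the first bound.

For $l=2,3$, choose a polynomial $q$ of degree at most $l$ with $\E D^i(h-q)(X)=0$ for all $i\le l$. Applying Lemma \ref{one} to $h-q$, and then the Poincar\'e inequality $l-1$ times, we get
$$|L_\mu(h)|^2\le(C_P-1)C_P^{l-1}\Var(D^lh(X)).$$
By \eqref{hoeff}, $\|D^l\varphi(U_n)\|^2\ge n^{l+1}\Var(D^lh(X))$. Together with \eqref{scale}, this gives the other two bounds.

We now return to the proof of Proposition \ref{transport}, with $U=U_n$ and $t=\tan\theta$. The Hermite expansion in $G$ and \eqref{three} give
$$\|f(Z)\|^2=\sum_{l\ge0}\frac{t^{2l}}{l!}\|D^l\varphi(U_n)\|^2\ge t^2Q(t)\Lambda,\qquad Q(t):=a+\frac{t^2}2+\frac{mt^4}6.$$
Thus $\rho(\theta)\le n^{-1}\sqrt{C_P(C_P-1)}\,Q(t)^{-1/2}\cos\theta$. By \eqref{length}, it remains to check that $J:=\int_0^\infty(1+t^2)^{-3/2}Q(t)^{-1/2}dt$ is at most $1$. By the Cauchy--Schwarz inequality,
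$$J^2\le\int_0^\infty\frac{dt}{(1+t^2)^3}\int_0^\infty\frac{dt}{Q(t)}=\frac{3\pi}{16}\cdot\frac{\pi}{2}\Big(\frac a2+\sqrt{\tfrac23ma^3}\Big)^{-1/2}.$$
We have $a\ge\frac12$, and the arithmetic-geometric mean inequality for $a=\frac14+\frac14+\frac1{3m}$ gives $ma^3\ge\frac9{16}$. Hence
$$J^2\le\frac{3\pi^2}{32}\Big(\frac14+\sqrt{3/8}\Big)^{-1/2}<\frac{0.926}{0.928}<1.\qedhere$$
\end{proof}

\end{document}
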